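\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Id}{I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\inte}{int}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\allowdisplaybreaks

\title{Asymptotically sharp reverse inequalities\\ for the intrinsic volumes and the $\ell$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball proved that the simplex is extremal in the reverse isoperimetric inequality. We show that it is asymptotically extremal in the corresponding problem for the $k$th intrinsic volume in $\R^n$ whenever $k=o(n)$. One affine position serves for all $k$, and for the body and its polar at the same time. This also gives the sharp asymptotic constant in the $MM^*$ estimate for general convex bodies. In the John and L\"owner positions, we prove that the regular simplex is extremal for every intrinsic volume up to a factor $4(n+1)^2$. The exact inequalities are not proved here.
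\end{abstract}

\section{Introduction}

Among convex bodies of given volume, the Euclidean ball has the least surface area and the least mean width. Neither quantity is bounded above, but each becomes bounded once the body is replaced by a suitable affine image, and then the simplex is expected to be the worst case. This paper studies that expectation for the whole scale of intrinsic volumes.

Let $n\ge2$, let $B^n$ be the Euclidean unit ball of $\R^n$, and let $\kappa_n$ be its volume. The intrinsic volumes $V_0(K),\ldots,V_n(K)$ of a convex body $K$ are defined by the Steiner formula
$$
V(K+rB^n)=\sum_{k=0}^n\kappa_{n-k}V_k(K)\,r^{n-k},\qquad r\ge 0 .
$$
Thus $V_n=V$ is the volume, $2V_{n-1}$ is the surface area, and $V_1$ is proportional to the mean width. If the origin $o$ is an interior point of $K$, then $K^\circ$ denotes the polar body, and the $\ell$-norm of $K$ is
$$
\ell(K)=\E\|G\|_K=V_1(K^\circ)/\sqrt{2\pi},
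$$
where $G$ is a standard Gaussian vector. We write $\Delta_n$ for a regular simplex inscribed in $B^n$, so that $\Delta_n^\circ=-n\Delta_n$. The letter $c$ denotes positive absolute constants whose value may change from line to line.

The following results are due to Ball \cite{Bal91}, Barthe \cite{Bar98,Bar98b} and Schmuckenschl\"ager \cite{Sch99}. For $k=1$, B\"or\"oczky, Fodor, Hug \cite{BFH} proved stability versions.

\begin{theo}[Ball, Barthe, Schmuckenschl\"ager]\label{known}
Let $K$ be a convex body in $\R^n$.
\begin{enumerate}
\item[{\rm (i)}] If $B^n$ is the John ellipsoid of $K$, then $V_k(K)\le V_k(\Delta_n^\circ)$ for $k=1,n-1,n$.
\item[{\rm (ii)}] If $B^n$ is the L\"owner ellipsoid of $K$, then $V_k(K)\ge V_k(\Delta_n)$ for $k=1,n$.
\end{enumerate}
\end{theo}

Ball deduced from (i) that the simplex maximizes the affinely minimized ratio $V_{k}^{1/k}/V^{1/n}$ for $k=n-1$. His argument does not apply to other $k$. The case $k=1$ is the reverse Urysohn problem, which is pointed out as open in \cite{BFH}. For zonoids, reverse inequalities were obtained by Giannopoulos, Milman, Rudelson \cite{GMR} and by Hug, Schneider \cite{HS}. For general bodies, the closest earlier work is that of Paouris, Pathak \cite{PP}, who treat the mean width and the quermassintegrals up to universal constant factors.

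A companion problem is to minimize $\ell(K)\ell(K^\circ)$ over affine images. Bizeul, Klartag \cite{BK} solved it up to a power of $\log n$, and to our knowledge the order of magnitude has since been settled by Bizeul \cite{Biz}.

Our main result identifies the constants in these problems, and does so in a single position.

\begin{theo}\label{main}
Every convex body in $\R^n$ has an affine image $K$, with $o\in\inte K$, for which the following hold.
\begin{enumerate}
\item[{\rm (i)}] For $k=1,\ldots,n$ and $\varepsilon_{k}=c/\sqrt{\log(2n/k)}$,
$$
V_k(K)^{1/k}\le(1+\varepsilon_{k})V_k(\Delta_n)^{1/k},\qquad
V_k(K^\circ)^{1/k}\le(1+\varepsilon_{k})V_k(\Delta_n^\circ)^{1/k}.
$$
\item[{\rm (ii)}] $V(K)\ge V(\Delta_n)$ and $V(K^\circ)\ge V(\Delta_n^\circ)$.
\end{enumerate}
\end{theo}

The next two statements are immediate consequences.

\begin{coro}\label{reverse}
Every convex body in $\R^n$ has an affine image $K$ such that
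$$
\frac{V_k(K)^{1/k}}{V(K)^{1/n}}\le(1+\varepsilon_k)\,\frac{V_k(\Delta_n)^{1/k}}{V(\Delta_n)^{1/n}}
\qquad\text{for $k=1,\ldots,n$},
$$
and the same inequalities hold for $K^\circ$.
\end{coro}

\begin{coro}\label{product}
For the same $K$ and $1\le j,k\le n$,
$$
V_j(K)^{1/j}\,V_k(K^\circ)^{1/k}\le(1+\varepsilon_j)(1+\varepsilon_k)\,V_j(\Delta_n)^{1/j}\,V_k(\Delta_n^\circ)^{1/k}.
$$
In particular, $\ell(K)\ell(K^\circ)\le(2+o(1))\,n\log n$ as $n\to\infty$.
\end{coro}

We next turn to the classical positions. Alonso-Guti\'errez, Hern\'andez Cifre, Yepes Nicol\'as \cite{AHY} showed that the cube maximizes the sum of the intrinsic volumes among symmetric bodies in John position, and noted that the intermediate intrinsic volumes had not been treated. For general bodies we extend Theorem~\ref{known} to all $k$, with a polynomial loss.

\begin{theo}\label{classical}
Let $K$ be a convex body in $\R^n$, let $1\le k\le n$, and let
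$$
\theta=\min\Big\{4(n+1)^2,\ \big(1+c/\sqrt{\log n}\big)^k\Big\}.
$$
\begin{enumerate}
\item[{\rm (i)}] If $B^n$ is the John ellipsoid of $K$, then $V_k(K)\le\theta\, V_k(\Delta_n^\circ)$.
\item[{\rm (ii)}] If $B^n$ is the L\"owner ellipsoid of $K$, then $V_k(K)\ge\theta^{-1}V_k(\Delta_n)$.
\end{enumerate}
\end{theo}

We comment on sharpness. By Steiner symmetrization, the regular simplex minimizes each $V_k$ among simplices of given volume (see Hadwiger \cite{Had57}). Also $V(S)V(S^\circ)\ge V(\Delta_n)V(\Delta_n^\circ)$ for every simplex $S$ with $o\in\inte S$. Hence no error factor in the two corollaries can be smaller than $1$, and both are asymptotically sharp for $j,k=o(n)$. Some restriction on $k$ is necessary in Theorem~\ref{main}(i): for $k=n$ and an ellipsoid, the $n$th root of the volume product is at least $2\pi/e-o(1)$ times that of $\Delta_n$.

The results fall short of the full conjectures in three respects. We do not prove Corollary~\ref{reverse} with $\varepsilon_k=0$, or Theorem~\ref{classical} with $\theta=1$. For $k$ proportional to $n$, Corollary~\ref{reverse} is sharp only up to a constant factor. Finally, we do not find the best constant for symmetric bodies.

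The position in Theorem~\ref{main} is given by the Cheng--Yau potential of the cone over the body. The main step is Proposition~\ref{gauss}, a Gaussian inequality for arbitrary random vectors in that cone, which we prove by a maximum principle. Its error term involves the variance of the random vector and not its second moment. This allows us to apply it conditionally along a Brownian path, and thereby to pass from the mean width to all intrinsic volumes.

Theorem~\ref{main}(ii), and hence Corollary~\ref{reverse}, uses the sharp entropy bound from the recent preprint \cite{OAI}. The other results do not depend on it. Varying the base of a cone and using second order conditions is an idea of Klartag \cite{Kla18}. Gaussian projections onto cones are central in Amelunxen, Lotz, McCoy, Tropp \cite{ALMT}, and the Wills functional is related to local Gaussian widths by Mourtada \cite{Mou} and Pathak, Zhivotovskiy \cite{PZ}. The proof of Theorem~\ref{classical} combines the lifting of Ball \cite{Bal91} with the approach of \cite{AHY}.

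\section{The Wills functional and the regular simplex}

Throughout the paper, $m=n+1$, and $\varphi$ and $\Phi$ are the standard normal density and distribution function. We set
$$
b_k(K)=(2\pi)^{-k/2}\,k!\,V_k(K),\qquad z_k=\sqrt{2\log(m/k)} .
$$
In particular $b_0=1$ and $b_1(K)=\E\max_{x\in K}\langle x,G\rangle$. The Steiner formula gives the following identity for the Wills functional (see Hadwiger \cite{Had75} and Vitale \cite{Vit}). For $r\ge0$,
\begin{equation}\label{wills}
\sum_{k=0}^n\frac{b_k(K)r^k}{k!}
=(2\pi)^{-n/2}\int_{\R^n}e^{-d(x,rK)^2/2}\,dx
=\E\exp\max_{x\in rK}\Big(\langle x,G\rangle-\tfrac12|x|^2\Big),
\end{equation}
where $d$ is the Euclidean distance. By the Alexandrov--Fenchel inequality (see McMullen \cite{McM}), the sequence $b_k(K)$ is log-concave. Therefore
\begin{equation}\label{mono}
b_k(K)/b_{k-1}(K)\quad\text{and}\quad b_k(K)^{1/k}\quad\text{are non-increasing in $k$.}
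\end{equation}

Let $T=\sqrt{n/m}\,\Delta_n$. This simplex is congruent to the convex hull of an orthonormal basis of $\R^m$, so $V(T)=\sqrt m/n!$.

\begin{lemma}\label{simplex}
For $1\le k\le n$ we have $\max\{z_k-4,(2\pi)^{-1/2}\}\le b_k(T)^{1/k}\le z_1$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{mono}, since $b_1(T)$ is the expected maximum of $m$ standard normal variables. The bound $(2\pi)^{-1/2}$ follows from \eqref{mono} and the value of $V(T)$.

It remains to consider $z_k\ge4$. Each of the $\binom m{k+1}$ faces of dimension $k$ has volume $\sqrt{k+1}/k!$. Its normal cone is congruent to $\{y:y_1=\cdots=y_{k+1}=\max_jy_j\}$, so its external angle is $\int\varphi(s)\Phi(s/\sqrt{k+1})^{m-k-1}ds$. Hence
$$
b_k(T)=(k+1)\binom m{k+1}\int_\R\varphi^{k+1}\Phi^{m-k-1}
=\E\left(\frac{\varphi(Y)}{1-\Phi(Y)}\right)^k,
$$
where $Y$ is the $(k+1)$st largest of $m$ independent standard normal variables. Since $\varphi(s)/(1-\Phi(s))\ge s$, Jensen's inequality gives $b_k(T)^{1/k}\ge\E Y$. Moreover,
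$$
1-\Phi(z_k-3)\ge\varphi(z_k-2)=\frac km\,\frac{e^{2z_k-2}}{\sqrt{2\pi}}\ge\frac{k+1}m .
$$
A binomial variable is at least the integer part of its mean with probability at least $1/2$, so the median of $Y$ is at least $z_k-3$. As $Y$ is a $1$-Lipschitz function of a Gaussian vector, its variance is at most $1$. Thus $\E Y\ge z_k-4$.
\end{proof}

\section{The canonical barrier of a convex cone}

Let $C\subset\R^m$ be a closed convex cone with non-empty interior that contains no line, and let $C^*=\{v:\langle v,x\rangle\ge0\text{ for }x\in C\}$. We use the following facts, due to Cheng, Yau \cite{CY}, Calabi \cite{Cal}, Hildebrand \cite{Hil} and Fox \cite{Fox}.

\begin{theo}\label{barrier}
There is a unique smooth function $F$ on $\inte C^*$ that has positive definite Hessian, tends to $\infty$ at $\partial C^*$, and satisfies
\begin{equation}\label{MA}
\det\nabla^2F=e^{2F}.
\end{equation}
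It is called the canonical barrier of $C^*$, and it has the following properties.
\begin{enumerate}
\item[{\rm (a)}] $F(sv)=F(v)-m\log s$ for $s>0$.
\item[{\rm (b)}] The map $-\nabla F$ is a diffeomorphism onto $\inte C$, and $F_*(-\nabla F(v))=-F(v)$ defines the canonical barrier $F_*$ of $C$. The Hessians of $F$ and $F_*$ at corresponding points are inverse to each other.
\item[{\rm (c)}] The metric $\nabla^2F$ has non-positive Ricci curvature.
\item[{\rm (d)}] If $\langle\nabla^2F(v)w,w\rangle\le1$, then $v+w\in C^*$.
\end{enumerate}
\end{theo}

By uniqueness, a linear change of coordinates alters $F$ only by an additive constant. We call the pair $(C,v)$ \emph{normalized} if $v\in\inte C^*$ and $\nabla^2F(v)=\Id$. Any pair becomes normalized after a linear map is applied to $C$ and its inverse transpose to $v$.

Differentiating (a) gives $\nabla^2F(v)v=-\nabla F(v)$ and $\nabla^3F(v)[v]=-2\nabla^2F(v)$. So a normalized pair satisfies
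$$
F(v)=0,\qquad -\nabla F(v)=v,\qquad |v|^2=m .
$$
By (b), the pair $(C^*,v)$ is normalized as well. By (d), the ball $v+B^m$ then lies in $C\cap C^*$.

For a normalized pair, we define the symmetric matrices
$$
B_x=-\tfrac12\nabla^3F(v)[x],\qquad B_j=B_{e_j},\qquad S=\sum_{j=1}^mB_j^2,\qquad A_w=\big(\nabla^2F(v+w)\big)^{-1/2},
$$
where $e_1,\ldots,e_m$ is the standard basis. The form $\langle B_xy,z\rangle$ is symmetric in $x,y,z$. We write $\partial_j$ and $\cL=\sum_j\partial_j^2$ for derivatives with respect to $w$ at $w=o$.

\begin{lemma}\label{derivatives}
For a normalized pair we have $\sum_jB_je_j=v$, $0\preceq S\preceq\Id$ and $\tr B_x^2\le|x|^2$. In addition,
$$
\partial_jA_w=B_j,\qquad \cL A_w=S-\Id,\qquad \cL(A_w^2)=4S-2\Id .
$$
\end{lemma}

\begin{proof}
Let $g=\nabla^2F(v+w)$, so that $\partial_jg=-2B_j$. Differentiating $\log\det g=2F$ once gives $\tr B_x=\langle v,x\rangle$, which is the first identity. Differentiating twice gives
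$$
\tr(\partial_a\partial_bg)=4\tr(B_aB_b)+2\delta_{ab}.
$$
We have $\tr(B_aB_b)=S_{ab}$ and $\tr(\partial_a\partial_bg)=(\cL g)_{ab}$ by the symmetry of the third and fourth derivatives of $F$. Hence $\cL g=4S+2\Id$. Expanding $g^{-1/2}$ and $g^{-1}$ to second order yields $\partial_jA_w=B_j$ and
$$
\cL A_w=-\tfrac12\cL g+3S=S-\Id,\qquad \cL(A_w^2)=-\cL g+8S=4S-2\Id .
$$
The Ricci tensor of the Hessian metric at $v$ is
$$
\tfrac14\sum_{j,l}\big(F_{ajl}F_{bjl}-F_{abj}F_{jll}\big)=(S-B_v)_{ab}=(S-\Id)_{ab}.
$$
Thus $S\preceq\Id$ by (c), and $\tr B_x^2=\langle Sx,x\rangle\le|x|^2$.
\end{proof}

The following form of the maximum principle will be used twice.

\begin{lemma}\label{maxprinciple}
Let $u$ be continuous and bounded above on $\inte C^*$, and let $x_0\in\inte C$. For each $\varepsilon>0$, the function $u-\varepsilon(F+\langle x_0,\cdot\rangle)$ attains its maximum at some point $v_\varepsilon$. Moreover, $u(v_\varepsilon)\to\sup u$ as $\varepsilon\to0$.
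\end{lemma}

\begin{proof}
The function $p=F+\langle x_0,\cdot\rangle$ tends to $\infty$ at $\partial C^*$. By (a), it also tends to $\infty$ at infinity. So $v_\varepsilon$ exists, and $u(v_\varepsilon)\ge u(v)-\varepsilon(p(v)-\min p)$ for every $v$.
\end{proof}

We now compare $F$ with $\chi(v)=\int_Ce^{-\langle v,x\rangle}dx$. Theorem~1.2 of \cite{OAI} states that every log-concave probability density on $\R^m$ has entropy at least $m+\frac12\log\det\Cov$. The density $e^{-\langle v,x\rangle}/\chi(v)$ on $C$ has entropy $m+\log\chi(v)$ and covariance matrix $\nabla^2\log\chi(v)$. Therefore
\begin{equation}\label{entropy}
\det\nabla^2\log\chi\le\chi^2 .
\end{equation}

\begin{lemma}\label{volume}
We have $F\le\log\chi$ on $\inte C^*$.
\end{lemma}

\begin{proof}
The function $u=F-\log\chi$ is invariant under linear changes of coordinates. For a normalized pair, $v+B^m\subset C$ gives $\chi(v)\ge\kappa_me^{-m-\sqrt m}$. Thus $u$ is bounded above. At the point $v_\varepsilon$ of Lemma~\ref{maxprinciple}, with $\varepsilon<1$, we have $(1-\varepsilon)\nabla^2F\preceq\nabla^2\log\chi$. Taking determinants and using \eqref{MA} and \eqref{entropy}, we get $u(v_\varepsilon)\le-\frac m2\log(1-\varepsilon)$. Now let $\varepsilon\to0$.
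\end{proof}

\section{A Gaussian inequality for normalized cones}

For a random vector $X$, let $\Var X=\E|X-\E X|^2$. This section proves the following statement.

\begin{prop}\label{gauss}
Let $(C,v)$ be normalized, and let $Z$ be a standard Gaussian vector in $\R^m$. If $X$ is a square integrable random vector in $C$, defined on the same probability space, then for $s\ge1$,
$$
\E\langle Z,X\rangle\le\Big(s+\frac92\Big)\E\langle v,X\rangle+\frac12\Var X+m\,e^{-s^2/2}.
$$
\end{prop}

\begin{proof}
Replacing $X$ by $\E(X\mid Z)$, we may assume that $X$ is a function of $Z$. Put $t=s+\frac92$. For an arbitrary $v\in\inte C^*$ and $A=(\nabla^2F(v))^{-1/2}$, define
$$
u(v)=\sup_X\Big\{\E\langle AZ-tv,X\rangle-\tfrac12\Var(AX)\Big\},
$$
where $X$ runs over the square integrable functions of $Z$ with values in $C$. The function $u$ is invariant under linear changes of coordinates. It suffices to show that $\sup u\le me^{-s^2/2}$.

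\medskip
\noindent{\it The maximizing vector.}
Since $\E\langle AZ,X\rangle\le\sqrt{m\Var(AX)}$, we have $0\le u\le m/2$. If the expression in braces is non-negative, then $\Var(AX)\le4m$ and $t\langle v,\E X\rangle\le m/2$. As $\E X\in C$, such $X$ form a bounded subset of $L^2$, locally uniformly in $v$. It follows that $u$ is continuous. By concavity and weak compactness, the supremum is attained.

Fix $\varepsilon>0$, let $v=v_\varepsilon$ be as in Lemma~\ref{maxprinciple}, and choose coordinates in which $(C,v)$ is normalized. Let $X$ attain $u(v)$, and put $\mu=\E X$ and $X^\circ=X-\mu$. Because $\Var X'\le\E|X'-\mu|^2$ for every competitor $X'$, the vector $X(Z)$ almost surely attains the maximum in
$$
f(Z)=\max_{\xi\in C}\Big(\langle Z-tv,\xi\rangle-\tfrac12|\xi-\mu|^2\Big).
$$
Hence $X=\nabla f$, and $X(Z)$ is the point of $C$ nearest to $Z-tv+\mu$. In particular, $X$ is $1$-Lipschitz, and its derivative $P=\nabla^2f$ satisfies $0\preceq P\preceq\Id$ almost everywhere.

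Let $\delta=\E\tr P$. Gaussian integration by parts and the Gaussian Poincar\'e inequality give
\begin{equation}\label{ibp1}
\E\langle Z,X\rangle=\E(|Z|^2-m)f=\delta,\qquad \E|X^\circ|^2\le\E\tr P^2\le\delta .
\end{equation}
Since $\langle v,X\rangle\ge0$, we also have $u(v)\le\delta$.

\medskip
\noindent{\it A smooth lower bound for $u$.}
For small $w$, we use the competitor $X(Z-w)$ at the point $v+w$, and bound its variance by the second moment about $\mu$. After translating the Gaussian variable, we obtain $u(v+w)\ge L(w)$, where
\begin{align*}
L(w)&=\E\big[e^{-\langle w,Z\rangle-|w|^2/2}\,\Psi_w\big],\\
\Psi_w&=\langle A_w(Z+w)-t(v+w),X\rangle-\tfrac12|A_wX^\circ|^2,
\end{align*}
and $X=X(Z)$. The function $L$ is smooth, $\Psi_o=f$ and $L(o)=u(v)$. By the choice of $v_\varepsilon$, the function $L(w)-\varepsilon F(v+w)-\varepsilon\langle x_0,v+w\rangle$ has a local maximum at $o$. Therefore
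\begin{equation}\label{upper}
\cL L\le\varepsilon m .
\end{equation}

\medskip
\noindent{\it The Laplacian of $L$.}
By Lemma~\ref{derivatives},
\begin{align*}
\sum_jZ_j\partial_j\Psi_w&=\langle B_ZZ,X\rangle+(1-t)\langle Z,X\rangle-\langle B_ZX^\circ,X^\circ\rangle,\\
\cL\Psi_w&=\langle(S-\Id)Z,X\rangle+2\langle v,X\rangle-\langle(2S-\Id)X^\circ,X^\circ\rangle .
\end{align*}
Integrating by parts, and using $\sum_jB_je_j=v$ and the symmetry of $B$, we find
\begin{align*}
\E\langle(S-\Id)Z,X\rangle&=\E\tr\big((S-\Id)P\big),\\
\E\langle B_ZZ,X\rangle&=\E\langle v,X\rangle+\E\tr(B_ZP),\\
\E\langle B_ZX^\circ,X^\circ\rangle&=2\,\E\tr(B_{X^\circ}P).
\end{align*}
We insert these identities and \eqref{ibp1} into
$$
\cL L=\E\Big[\cL\Psi_w-2\sum_jZ_j\partial_j\Psi_w+(|Z|^2-m)f\Big].
$$
The terms $\E\langle v,X\rangle$ cancel, and we are left with
\begin{align*}
\cL L={}&2\,\E\tr\big(P(t\Id-B_Z)\big)-\delta+\E\tr\big((S-\Id)P\big)\\
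&-\E\langle(2S-\Id)X^\circ,X^\circ\rangle+4\,\E\tr(B_{X^\circ}P).
\end{align*}
Since $0\preceq S\preceq\Id$, the third and fourth terms are each at least $-\delta$, by \eqref{ibp1}. Lemma~\ref{derivatives} and \eqref{ibp1} also give
$$
|\E\tr(B_{X^\circ}P)|\le\big(\E|X^\circ|^2\cdot\E\tr P^2\big)^{1/2}\le\delta .
$$
Consequently,
\begin{equation}\label{lower}
\cL L\ge2\,\E\tr\big(P(t\Id-B_Z)\big)-7\delta .
\end{equation}

\medskip
\noindent{\it Conclusion.}
As $t=s+\frac92$, the inequalities \eqref{upper} and \eqref{lower} yield
$$
\delta\le\E\tr\big(P(B_Z-s\Id)\big)+\frac{\varepsilon m}2\le\E\tr(B_Z-s\Id)_++\frac{\varepsilon m}2 .
$$
The second step uses $0\preceq P\preceq\Id$. For $s\ge1$ and $y\in\R$ we have $y_+\le e^{sy}$. The Laplace transform bound for matrix Gaussian series (Tropp \cite[Lemmas 3.4 and 4.3]{Tro}) states that $\E\tr e^{sB_Z}\le\tr e^{s^2S/2}$, and this is at most $me^{s^2/2}$. Hence
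$$
u(v_\varepsilon)\le\delta\le me^{-s^2/2}+\frac{\varepsilon m}2 .
$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For a normalized pair $(C,v)$, we identify $v^\perp$ with $\R^n$ and consider the base
$$
M=\{x\in v^\perp:\ v/m+x\in C\}.
$$
It contains $o$ in its interior. Since $v+B^m\subset C^*$, every $\xi\in C$ satisfies $|\xi|\le\langle v,\xi\rangle$. Hence $M\subset B^n$.

\begin{prop}\label{willsbound}
For $\lambda>0$ and $s\ge1$, we have
$$
\log\sum_{k=0}^n\frac{b_k(M)\lambda^k}{k!}\le\lambda(s+12)+8s^2m\,e^{-s^2/2}.
$$
\end{prop}

\begin{proof}
Let $X$ be a random vector in $\lambda M$, and let $G$ be a standard Gaussian vector in $v^\perp$ on the same probability space. We extend $G$ by an independent coordinate, and apply Proposition~\ref{gauss} to $a(\lambda v/m+X)$ with $a>0$. This gives
\begin{equation}\label{scaled}
\E\langle G,X\rangle\le\lambda\Big(s+\frac92\Big)+\frac a2\Var X+\frac ma\,e^{-s^2/2}.
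\end{equation}

Let $(\beta_r)$ be a standard Brownian motion in $v^\perp$ with filtration $(\mathcal F_r)$, and let
$$
H(y)=\max_{x\in\lambda M}\Big(\langle x,y\rangle-\tfrac12|x|^2\Big).
$$
The function $H$ is Lipschitz. The variational formula of Bou\'e, Dupuis \cite{BD} and Borell \cite{Bor} states that
$$
\log\E e^{H(\beta_1)}=\sup_\eta\E\left[H\Big(\beta_1+\int_0^1\eta_r\,dr\Big)-\frac12\int_0^1|\eta_r|^2dr\right],
$$
where $\eta$ runs over the square integrable progressively measurable drifts. By \eqref{wills}, the left side is the quantity to be estimated. Fix $\eta$, and let $X\in\lambda M$ attain the maximum in $H(\beta_1+\int\eta)$. The expectation on the right then equals
\begin{equation}\label{value}
\E\langle X,\beta_1\rangle-\frac12\int_0^1\E|X-\eta_r|^2\,dr .
\end{equation}

Put $q=(2s)^{-2}$. For $i\ge0$, let
$$
r_i=q^i,\qquad l_i=r_i-r_{i+1},\qquad \sigma_i=\E\big|X-\E(X\mid\mathcal F_{r_{i+1}})\big|^2 .
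$$
Conditionally on $\mathcal F_{r_{i+1}}$, the vector $(\beta_{r_i}-\beta_{r_{i+1}})/\sqrt{l_i}$ is standard Gaussian. We apply \eqref{scaled} to the conditional distribution, with $s+i$ in place of $s$ and with $a=l_{i+1}/\sqrt{l_i}$. Taking expectations, we obtain
$$
\E\langle X,\beta_{r_i}-\beta_{r_{i+1}}\rangle
\le\lambda\sqrt{l_i}\Big(s+i+\frac92\Big)+\frac{l_{i+1}\sigma_i}2+\frac mq\,e^{-(s+i)^2/2}.
$$
For $r\in[r_{i+2},r_{i+1}]$, the vector $\eta_r$ is $\mathcal F_{r_{i+1}}$-measurable, and so $\E|X-\eta_r|^2\ge\sigma_i$. This interval has length $l_{i+1}$. After summation over $i$, the middle terms are therefore absorbed by the integral in \eqref{value}. Since $\sqrt{l_i}\le(2s)^{-i}$, we conclude that \eqref{value} is at most
$$
\lambda\sum_{i\ge0}\frac{s+i+9/2}{(2s)^i}+4s^2m\sum_{i\ge0}e^{-(s+i)^2/2}
\le\lambda(s+12)+8s^2me^{-s^2/2}.\qedhere
$$
\end{proof}

\begin{coro}\label{coefficients}
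For $1\le k\le n$, we have $b_k(M)^{1/k}\le z_k+c$.
\end{coro}

\begin{proof}
Take $s=z_k+5$. Then $me^{-s^2/2}=ke^{25/2-5s}$, and so $8s^2me^{-s^2/2}\le k/s$. We apply Proposition~\ref{willsbound} with $\lambda=k/(s+12)$ and keep only the $k$th term of the sum. As $k!\le e\sqrt k\,(k/e)^k$, this gives
$$
b_k(M)^{1/k}\le(e\sqrt k)^{1/k}(s+12)e^{1/s}\le\Big(1+\frac{c\log(2k)}k\Big)(z_k+21).
$$
If $k\ge\log m$, then $z_k\le\sqrt{2k}$, and the claim follows.

Now let $k<log m$. By \eqref{wills}, Jensen's inequality and $M\subset B^n$, the left side of Proposition~\ref{willsbound} with $\lambda=1$ is at least $b_1(M)-\frac12$. The choice $s=z_1+5$ gives $b_1(M)\le z_1+18$. Moreover, $z_1-z_k=2\log k/(z_1+z_k)\le c$. We conclude by \eqref{mono}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{main}: }
Given a convex body $K_0\subset\R^n$, let $C=\{(rx,r):x\in K_0,\ r\ge0\}$ and $v=(o,1)$. We change coordinates so that $(C,v)$ is normalized. Its base $M$ is an affine image of $K_0$. The pair $(C^*,v)$ is also normalized, and its base is
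$$
M'=\{y\in v^\perp:\ \langle x,y\rangle\ge-1/m\text{ for }x\in M\}=-\frac1mM^\circ .
$$
Let $N$ be either $M$ or $M'$. We have $1+z_k\ge\sqrt{\log(2n/k)}$, so Corollary~\ref{coefficients} and Lemma~\ref{simplex} yield
$$
\left(\frac{V_k(N)}{V_k(T)}\right)^{1/k}\le\frac{z_k+c}{\max\{z_k-4,(2\pi)^{-1/2}\}}\le1+\frac c{\sqrt{\log(2n/k)}} .
$$
Integrating over the hyperplanes orthogonal to $v$ gives
$$
\chi(v)=\frac{n!\,V(M)}{\sqrt m}=\frac{V(M)}{V(T)}.
$$
Since $F(v)=0$, Lemma~\ref{volume} shows that $V(M)\ge V(T)$. The same argument for $C^*$ shows that $V(M')\ge V(T)$.

Finally, put $K=\sqrt{m/n}\,M$. Then $K^\circ=-\sqrt{nm}\,M'$, while $\Delta_n=\sqrt{m/n}\,T$ and $\Delta_n^\circ=-\sqrt{nm}\,T$. This proves (i) and (ii). \hfill$\Box$

\medskip
Corollaries~\ref{reverse} and \ref{product} follow directly. For the last assertion of Corollary~\ref{product}, note that $\ell(\Delta_n)\ell(\Delta_n^\circ)=m\,b_1(T)^2\le2m\log m$.

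\section{Proof of Theorem~\ref{classical}}

Fix $v\in\R^m$ with $|v|^2=m$, and identify $v^\perp$ with $\R^n$. In both positions, John's theorem provides contact points $u_i\in S^{n-1}$ and weights $c_i>0$ with $\sum c_iu_i\otimes u_i=\Id_n$ and $\sum c_iu_i=o$. We put
$$
\tilde u_i=\frac vm\pm\sqrt{\frac nm}\,u_i,\qquad \tilde c_i=\frac mn\,c_i,
$$
with the minus sign in the John case and the plus sign in the L\"owner case. The $\tilde u_i$ are unit vectors, and
\begin{equation}\label{lift}
\sum\tilde c_i\,\tilde u_i\otimes\tilde u_i=\Id_m,\qquad \sum\tilde c_i\tilde u_i=v,\qquad\sum\tilde c_i=m,\qquad\langle v,\tilde u_i\rangle=1 .
\end{equation}
For a measurable function $f\ge0$ on $\R$, the Brascamp--Lieb inequality in Ball's form \cite{Bal91} and Barthe's reverse inequality \cite{Bar98} state that
\begin{equation}\label{BL}
\int_{\R^m}\prod_if(\langle z,\tilde u_i\rangle)^{\tilde c_i}dz\le\Big(\int_\R f\Big)^m
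\le\int^*_{\R^m}\sup_{z=\sum\tilde c_i\theta_i\tilde u_i}\prod_if(\theta_i)^{\tilde c_i}dz .
\end{equation}

For $\alpha>0$ and a convex body $N$ in $\R^n$, we set
$$
\Gamma(\alpha)=\Big(\frac{\varphi(\alpha)}\alpha+\Phi(\alpha)\Big)^m,\qquad
\Sigma_N(\alpha)=\sum_{j=0}^nb_j(N)\,\alpha^{-j-1}.
$$
By \eqref{wills},
\begin{equation}\label{laplace}
\int_0^\infty\!\!\int_{\R^n}e^{-\alpha r-d(x,rN)^2/2}\,dx\,dr=(2\pi)^{n/2}\,\Sigma_N(\alpha).
\end{equation}
We use the function $f_\alpha(\theta)=\exp(-\alpha\theta-\frac12\theta_-^2)$, where $\theta_-=\max\{-\theta,0\}$. It satisfies
\begin{equation}\label{mass}
\Big(\int_\R f_\alpha\Big)^m=(2\pi)^{m/2}e^{m\alpha^2/2}\,\Gamma(\alpha).
\end{equation}

\begin{lemma}\label{john}
If $B^n$ is the John ellipsoid of $K$ and $N=K/\sqrt{nm}$, then $\Sigma_N(\alpha)\le\sqrt{2\pi m}\,\Gamma(\alpha)$.
\end{lemma}

\begin{proof}
Let $z=rv/m+x$ with $r\ge0$ and $x\in v^\perp$. Let $p$ be the point of $rN$ nearest to $x$, and let $y=x-p$. Since $\langle u_i,\cdot\rangle\le1$ on $K$, we have $\langle\tilde u_i,rv/m+p\rangle\ge0$. Hence $\theta_i=\langle z,\tilde u_i\rangle\ge\langle y,\tilde u_i\rangle$. By \eqref{lift}, $\sum\tilde c_i\theta_i=r$ and
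$$
\sum\tilde c_i(\theta_i-\alpha)_-^2\le\sum\tilde c_i\big(\langle y,\tilde u_i\rangle-\alpha\big)^2=|y|^2+m\alpha^2 .
$$
It follows that
$$
e^{-\alpha r-d(x,rN)^2/2}\le e^{-m\alpha^2/2}\prod_if_\alpha(\theta_i-\alpha)^{\tilde c_i}.
$$
We integrate with respect to $dz=dx\,dr/\sqrt m$. The claim then follows from \eqref{laplace}, the first inequality in \eqref{BL}, and \eqref{mass}.
\end{proof}

\begin{lemma}\label{lowner}
If $B^n$ is the L\"owner ellipsoid of $K$ and $N=\sqrt{n/m}\,K$, then $\Gamma(\alpha)\le(1+\alpha)\,\Sigma_N(\alpha)$.
\end{lemma}

\begin{proof}
The cone $C=\{rv/m+p:\ r\ge0,\ p\in rN\}$ contains every $\tilde u_i$. Let $z=\sum\tilde c_i\theta_i\tilde u_i$. By \eqref{lift}, we have $\langle v,z\rangle=\sum\tilde c_i\theta_i$ and
$$
d(z,C)^2\le\Big|\sum\tilde c_i(\theta_i)_-\tilde u_i\Big|^2\le\sum\tilde c_i(\theta_i)_-^2 .
$$
The second inequality in \eqref{BL} therefore gives
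\begin{equation}\label{barthe}
\Big(\int_\R f_\alpha\Big)^m\le\int_{\R^m}e^{-\alpha\langle v,z\rangle-d(z,C)^2/2}\,dz .
\end{equation}

Write $z=sv/m+x$ with $s\in\R$ and $x\in v^\perp$. As $o\in N$, the function $a(r)=e^{-d(x,rN)^2/2}$ is non-decreasing. We express $e^{-(r-s)^2/(2m)}$ as the integral of its negative derivative over $[r,\infty)$, and obtain
$$
e^{-d(z,C)^2/2}=\max_{r\ge0}a(r)\,e^{-\frac{(r-s)^2}{2m}}
\le\int_0^\infty a(r)\,\frac{|r-s|}m\,e^{-\frac{(r-s)^2}{2m}}\,dr .
$$
Completing the square shows that
$$
\int_\R e^{-\alpha s}\,\frac{|r-s|}m\,e^{-\frac{(r-s)^2}{2m}}\,ds\le\sqrt{2\pi m}\,(1+\alpha)\,e^{-\alpha r+m\alpha^2/2}.
$$
By \eqref{laplace} and $dz=dx\,ds/\sqrt m$, the right side of \eqref{barthe} is thus at most
$$
(2\pi)^{m/2}(1+\alpha)\,e^{m\alpha^2/2}\,\Sigma_N(\alpha).
$$
We conclude by \eqref{mass}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{classical}: }
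Let $N_1$ be a body as in Lemma~\ref{john}, and let $N_2$ be a body as in Lemma~\ref{lowner}. Up to a rotation, the simplex $T$ is admissible in both roles.

Choose $\alpha=b_k(N_2)/b_{k-1}(N_2)$. By \eqref{mono}, the $k$th term of $\Sigma_{N_2}(\alpha)$ is the largest one. Also $\alpha\le b_1(N_2)\le\sqrt n$, since $N_2\subset B^n$. The two lemmas now give
$$
b_k(N_1)\alpha^{-k-1}\le\sqrt{2\pi m}\,\Gamma(\alpha)\le\sqrt{2\pi m}\,(1+\sqrt n)\,m\,b_k(N_2)\alpha^{-k-1}.
$$
Hence
\begin{equation}\label{comparison}
b_k(N_1)\le4m^2\,b_k(N_2).
\end{equation}
Taking $N_2=T$ proves (i) with the factor $4m^2$, and taking $N_1=T$ proves (ii) with the same factor.

It remains to obtain the factor $(1+c/\sqrt{\log n})^k$. By \eqref{comparison}, we may assume that $n$ is large. Let $k_0=\lceil(\log m)^{3/2}\rceil$. If $k\ge k_0$, then $(4m^2)^{1/k}\le1+c/\sqrt{\log n}$, and we are done.

Suppose that $k<k_0$. As $z_1-z_{k_0}\le c$, Lemma~\ref{simplex} shows that
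$$
z_1-c\le b_j(T)^{1/j}\le z_1\qquad\text{for }1\le j\le k_0 .
$$
By \eqref{mono} and the case $k=1$ of Theorem~\ref{known}(i),
$$
b_k(N_1)^{1/k}\le b_1(N_1)\le b_1(T)\le z_1 .
$$
By \eqref{mono} and \eqref{comparison},
$$
b_k(N_2)^{1/k}\ge b_{k_0}(N_2)^{1/k_0}\ge(4m^2)^{-1/k_0}\,b_{k_0}(T)^{1/k_0}\ge z_1-c .
$$
Since $z_1=\sqrt{2\log m}$, both assertions follow. \hfill$\Box$

\end{document}
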